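\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Df}{{\mathsf D}}
\newcommand{\p}{\partial}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Quantization of generalized K\"ahler manifolds]
{Deformation quantization of generalized K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
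We extend quantization with separation of variables from K\"ahler manifolds to all generalized K\"ahler manifolds. We prove that the Kontsevich star product of such a manifold contains, near every point, two commuting subalgebras which quantize the holomorphic functions of its two complex structures. These subalgebras glue to algebroids, and to sheaves of subalgebras when two Dolbeault groups vanish. No assumption is made on the type of the structure or on its three-form. We deduce that the star product is locally equivalent to a natural one that separates holomorphic and antiholomorphic variables and has an oscillatory kernel.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler manifold carries star products such that
\begin{equation}\label{E:sep}
   a \star f = af \quad\mbox{and}\quad f \star b = fb
\end{equation}
whenever $a$ is holomorphic and $b$ is antiholomorphic. These star products with separation of variables were classified by Karabegov \cite{Ka1} (see also \cite{BW}). Formal oscillatory integrals first appeared in their study \cite{KS}. Karabegov later proved that the kernel of an arbitrary star product is oscillatory exactly when the product is natural in the sense of Gutt and Rawnsley \cite{Ka2}, \cite{GR}.

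Formula (\ref{E:sep}) forces the Poisson bracket of two holomorphic functions to vanish. On generalized K\"ahler manifolds \cite{GHR}, \cite{Gu1} the holomorphic functions are still closed under the bracket, but the bracket need not vanish. Such a manifold $M$ has a metric $g$, two complex structures $I_\pm$, and a real Poisson tensor \cite{LZ}
\begin{equation}\label{E:pi}
   \pi = \tfrac12 (I_+ + I_-)g^{-1}.
\end{equation}
The sheaves $\Oc_\pm$ of $I_\pm$-holomorphic functions are Poisson subalgebras which commute with each other. Their brackets are, up to constant factors, the holomorphic Poisson structures of Hitchin \cite{Hi}. The K\"ahler case is $I_+=I_-$. In general the rank of $\pi$ varies, and $M$ need not be symplectic. Compact semisimple Lie groups of even dimension are examples.

In this paper we answer the following question: does this structure survive quantization? We show that it always does. The Kontsevich star product of $\pi$ contains, near every point, commuting subalgebras which deform $\Oc_+$ and $\Oc_-$. They come from two algebroids defined on all of $M$, and they exist as global subsheaves if $H^2(M,\Oc_\pm)=0$ (Theorem \ref{T:main}). It follows that the star product is locally equivalent to a natural star product for which (\ref{E:sep}) holds, with the pointwise products replaced by a holomorphic and an antiholomorphic star product (Theorem \ref{T:sep}). Among the symplectic forms which tame a complex structure, this property characterizes the generalized K\"ahler ones (Corollary \ref{C:iff}).

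The problem is to quantize a Poisson map, and this is not possible in general \cite{Wi}. The obstructions lie in a Lie algebroid cohomology group \cite{CF}. Locally this group vanishes when the map is {\it free}, that is, when the Hamiltonian vector fields of its components are independent. Our map is free where $\pi$ is nondegenerate, but in general not elsewhere. The main new step is to show that it is always obtained from the product of a free map and an identity map by restriction to a Poisson transversal. We prove that such a restriction preserves quantizability. The presentation depends on a choice of a gauge. We work over a space of gauges whose fibers have no first cohomology, and then descend to $M$.

The quantization of generalized K\"ahler manifolds of symplectic type was proposed by Bischoff, Gualtieri, and Zabzine \cite{BGZ} and developed for toric varieties in \cite{BG}. The classical geometry of arbitrary type is described in \cite{AGJ}, and star products on coisotropic branes are studied in \cite{LYY}. The problems of quantizing dual pairs and Poisson maps were posed by Xu \cite{Xu} and Bordemann \cite{Bo}. We know of no earlier quantization theorem that covers generalized K\"ahler structures of arbitrary type. Our tools are the formality theorem \cite{Ko1}, the tight families of Kontsevich and \v{S}evera \cite{Ko2}, \cite{Se}, the globalization method of Cattaneo, Felder, and Tomassini \cite{CFT}, and the holomorphic Dirac structures of Gualtieri \cite{Gu1}. The idea of removing a Weyl algebra factor by taking its commutant is used by Losev in \cite{Lo}.

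\section{Families of formal Poisson structures}\label{S:fam}

All functions and forms are complex-valued. Let $V$ be a complex vector bundle on a manifold $P$. We set $\F=\F_V=\prod_{k\geq 0}S^kV^\ast$ and denote by $\m$ the ideal of series without constant term. Sections of $\F$ are regarded as functions on the formal neighborhood $\hat V$ of the zero section, and $\Omega^k(\F)$ is the space of $\F$-valued $k$-forms on $P$. Bundle maps are smooth and $\m$-adically continuous. Brackets of forms are graded.

\begin{definition}
Let $\chi$ be a closed three-form on $P$. A family on $\F$ with twist $\chi$ is a triple $\gamma=(\pi,\nabla,R)$, where $\pi$ is a fiberwise Poisson structure, $\nabla$ is a connection on $\F$ which acts by derivations of the product and of the bracket, and $R\in\Omega^2(\F)$ satisfies
\[
   \nabla^2=\{R,\cdot\}, \qquad \nabla R=\chi .
\]
\end{definition}

The connection need not preserve $\m$. For example, the jets of functions on a Poisson manifold form a family, with the canonical flat connection and $R=0$. For $h\in\Omega^1(\F)$ we set
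\[
   \gamma^h=\left(\pi,\ \nabla+\{h,\cdot\},\ R+\nabla h+\tfrac12\{h,h\}\right).
\]
The opposite family is $\bar\gamma=(-\pi,\nabla,-R)$. The product $\gamma_1\times\gamma_2$ on $\F_1\hot\F_2$ is obtained by adding the components. Its twist is $\chi_1+\chi_2$.

We will construct families from Dirac structures. A two-form $b$ acts on them by the gauge transformation $e^b(v+\xi)=v+\xi+\iota_vb$, which adds $db$ to the twist. The pullback of $L$ by a map $q$ and the difference of $L$ and $L'$ are
\[
   q^!L=\{v+q^\ast\xi \mid q_\ast v+\xi\in L\},
\]
\[
   L-L'=\{v+\xi-\xi' \mid v+\xi\in L,\ v+\xi'\in L'\}.
\]
A family is the same as a $\chi$-twisted Dirac structure on $\hat V$ which is transverse to the sum of the vertical tangent bundle and $T^\ast P$ \cite[Section 3]{Se}. This is an identity of the Cartan calculus, so it holds for formal fibers. Transversality is checked on the zero section. The Dirac structure $L_\gamma$ of $\gamma$ is generated by the elements
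\begin{equation}\label{E:gen}
   \{a,\cdot\}+(da-\nabla a) \quad\mbox{and}\quad \nabla_u+\iota_uR,
\end{equation}
where $a$ is a section of $\F$ and $u$ is a vector field on $P$. One reads from (\ref{E:gen}) that $L_{\gamma^h}=e^{dh}L_\gamma$, where $h$ is treated as a one-form on $\hat V$, and that
\begin{equation}\label{E:prod}
   L_{\gamma_1\times\bar\gamma_2}=\mathrm{pr}_1^!L_{\gamma_1}-\mathrm{pr}_2^!L_{\gamma_2}.
\end{equation}

Next we recall the quantization of a family \cite{Se}, \cite{CFT}. In a local trivialization of $V$ write $\nabla=d+\zeta$, where $\zeta$ takes values in formal vector fields. Apply Kontsevich's formality morphism fiberwise to $\nu\pi+\zeta+\nu^{-1}R$. The result is well defined, because in each form degree $\zeta$ and $R$ occur a bounded number of times. The morphism is equivariant under linear transformations, and its higher components vanish if one argument is a linear vector field or a constant. Hence the result does not depend on the trivialization, and the twist receives no corrections.

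We obtain a fiberwise star product $\star$ on $\W=\F[[\nu]]$ with $[a,b]=\nu\{a,b\}+O(\nu^2)$, a connection $D=\nabla+O(\nu)$ which acts by derivations of $\star$, and a two-form $\rho=\nu^{-1}R+O(1)$ such that
\begin{equation}\label{E:curv}
   D^2=[\rho,\cdot], \qquad D\rho=\nu^{-1}\chi .
\end{equation}
We write $\W(\gamma)$ for these data. For $\theta\in\nu^{-1}\Omega^1(\W)$ the equations (\ref{E:curv}) also hold for
\[
   D^\theta=D+[\theta,\cdot], \qquad \rho^\theta=\rho+D\theta+\theta\star\theta,
\]
and we denote the modified data by $\W(\gamma)^\theta$.

Since $\star$ is bidifferential, a product of $k$ sections of $\m+\nu\W$ tends to zero coefficientwise as $k\to\infty$. Thus $\exp_\star m$ is defined for a section $m$ of $\m$, and a section of $\W$ is invertible if its constant term vanishes nowhere.

\begin{lemma}\label{L:prod}
We have $\W(\gamma_1\times\gamma_2)=\W(\gamma_1)\hot\W(\gamma_2)$, with the tensor product connection and with $\rho=\rho_1+\rho_2$.
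\end{lemma}
\begin{proof}
Consider a Kontsevich graph with $k$ vertices decorated by $\gamma_1$, $l$ vertices decorated by $\gamma_2$, and $m\leq 2$ ground vertices, where $k,l\geq 1$. It contributes only if no edge joins the two groups. Its form on the configuration space $C_{k+l,m}$ is then pulled back from $C_{k,m}\times C_{l,m}$. As $\dim C_{k,m}=2k+m-2$, the latter space has smaller dimension when $m<2$, and the weight is zero. This gives the formulas for $D$ and $\rho$. For $m=2$ the two spaces differ by a set of measure zero, so the weights multiply. This gives the formula for $\star$.
\end{proof}

Let $f:\F_1\to\F_2$ be a homomorphism of bundles of algebras. We say that a map $\W_1\to\W_2$ is {\it differential} along $f$ if each of its coefficients is locally a finite sum $a\mapsto\sum c_\alpha f(\p^\alpha a)$ with $c_\alpha$ in $\F_2$. This class is closed under composition. All homomorphisms and derivations of quantized bundles below are assumed to be differential.

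\begin{lemma}\label{L:iso}
If an isomorphism $f:\F_1\to\F_2$ carries $\gamma_1$ to $\gamma_2^h$, then there is an isomorphism $\hat f=f+O(\nu)$ from $\W(\gamma_1)$ to $\W(\gamma_2)^\theta$ for some $\theta=\nu^{-1}h+O(1)$.
\end{lemma}
\begin{proof}
By linear equivariance we may assume that $\F_1=\F_2$ and that $f$ is tangent to the identity. Define automorphisms $f_t$ by $f_t(y)=y+t(f(y)-y)$ on linear functions $y$. Pull $\gamma_2$ back to $P\times[0,1]$ and consider the family $f_t^{-1}(\gamma_2^{th})$. It equals $\gamma_2$ at $t=0$ and $\gamma_1$ at $t=1$. Its parallel transport along $t$ is $f_t^{-1}$, and $\iota_{\p_t}R=f_t^{-1}(h)$.

Quantize this family. Iterated integration gives the quantum parallel transport $\tau_t=f_t^{-1}+O(\nu)$, which is an isomorphism of algebras. We use it to identify all the algebras with those at $t=0$. Then
\[
   D=dt\,\p_t+D_t, \qquad \rho=\rho_t+dt\wedge\eta_t, \qquad \eta_t=\nu^{-1}h+O(1).
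\]
The twist does not contain $dt$, so (\ref{E:curv}) gives $\p_tD_t=[\eta_t,\cdot]$ and $\p_t\rho_t=D_t\eta_t$. Hence $D_t=D_0^{\theta_t}$ and $\rho_t=\rho_0^{\theta_t}$, where $\theta_t=\int_0^t\eta_s\,ds$. Take $\hat f=\tau_1^{-1}$ and $\theta=\theta_1$.
\end{proof}

\section{Lifts of Poisson maps}\label{S:lift}

A {\it morphism} of families is a homomorphism $f:\F_1\to\F_2$ of bundles of Poisson algebras such that $f\nabla_1=\nabla_2f$ and $f(R_1)=R_2$. Let $N\subset\F_2$ be a subbundle of algebras. A {\it deformation} of $N$ is a subbundle of algebras $\N\subset\W_2$ which is the image of a $\C[[\nu]]$-linear bundle map $N[[\nu]]\to\W_2$ equal to the inclusion modulo $\nu$.

\begin{definition}
A lift of a pair $(f,N)$ consists of a homomorphism $\varphi=f+O(\nu):\W_1\to\W_2$, a form $\theta\in\Omega^1(\W_2)$, and a deformation $\N$ of $N$ which commutes with the image of $\varphi$, such that
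\begin{equation}\label{E:lift}
   D_2^\theta\varphi=\varphi D_1, \quad
   D_2^\theta\,\Omega^0(\N)\subset\Omega^1(\N), \quad
   \rho_2^\theta-\varphi(\rho_1)\in\Omega^2(\N).
\end{equation}
\end{definition}

A lift can be modified in two ways. One can add to $\theta$ an element of $\Omega^1(\N)$. One can also conjugate $\varphi$ and $\N$ by an invertible section $u$ of $\W_2$ and replace $\theta$ with $u\star\theta\star u^{-1}-(D_2u)\star u^{-1}$. This conjugates $D_2^\theta$ and $\rho_2^\theta$ by $u$.

Let $y^1,\ldots,y^r$ be fiber coordinates of $\F_1$. We call a Poisson homomorphism $f$ {\it free} if the vector fields $\{f(y^i),\cdot\}$ are linearly independent at the origin of every fiber. In this case they span an involutive distribution, and the Poisson commutant $N$ of the image of $f$ is the algebra of its first integrals.

Let $K^\bullet$ be the complex of skew-symmetric multiderivations from $\F_1$ to $\F_2$ along $f$, with the Chevalley--Eilenberg differential for the action $a\cdot m=\{f(a),m\}$. If $f$ is free, this is the de Rham complex of the distribution. By the formal Frobenius theorem and the Poincar\'e lemma, it is a resolution of $N$. Local contracting homotopies can be patched by a partition of unity on $P$, so primitives are given by a bundle map.

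\begin{lemma}\label{L:free}
Let $f$ be free and let $N$ be the Poisson commutant of its image.
\begin{enumerate}
\item There is a homomorphism $\varphi=f+O(\nu):\W_1\to\W_2$. Any two such homomorphisms are conjugate by an invertible section of $\W_2$.
\item A derivation along $\varphi$ which is $O(\nu^{k+1})$, $k\geq 0$, equals $[m,\varphi(\cdot)]$ for some $m=O(\nu^k)$.
\item The commutant $\N$ of the image of $\varphi$ is a deformation of $N$.
\item If $f$ is a morphism of families, then $(f,N)$ has a lift.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Start with $\varphi=f$ and suppose that for some $k\geq 1$
\[
   \varphi(a\star b)-\varphi(a)\star\varphi(b)=\nu^kc(a,b)+O(\nu^{k+1}).
\]
By associativity, $c$ is a Hochschild cocycle. By the Hochschild--Kostant--Rosenberg theorem, it is the sum of a coboundary and of its skew-symmetric part $c^-\in K^2$. If $k=1$, then $c^-=0$ because $f$ is Poisson.

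Let $k\geq 2$. Apply $\varphi$ to the Jacobi identity for commutators in $\W_1$. The coefficient of $\nu^{k+1}$ shows that $c^-$ is closed in $K^\bullet$. Adding $\nu^{k-1}v$ to $\varphi$, where $v\in K^1$, creates no error of order $\nu^{k-1}$ and changes $2c^-(a,b)$ by
\[
   v(\{a,b\})-\{v(a),f(b)\}-\{f(a),v(b)\}.
\]
We can therefore achieve $c^-=0$, and then remove $c$ by a correction of order $\nu^k$. These corrections converge.

If two homomorphisms differ by $\nu^kv+O(\nu^{k+1})$, $k\geq 1$, then $v$ is a cocycle in $K^1$. Thus $v=\{m,f(\cdot)\}$ for a section $m$ of $\m$. After a conjugation by $\exp_\star(\nu^{k-1}m)$ the homomorphisms agree modulo $\nu^{k+1}$. The product of these conjugations converges.

(2) The leading coefficient of the derivation is a cocycle in $K^1$, say $\{m_0,f(\cdot)\}$. Subtract $[\nu^km_0,\varphi(\cdot)]$ and repeat.

(3) For $n$ in $N$ the derivation $[n,\varphi(\cdot)]$ is $O(\nu^2)$. By (2) there is $m=O(\nu)$, given by a bundle map applied to $n$, such that $n-m$ lies in $\N$. Conversely, the leading coefficient of an element of $\N$ lies in $N$. Hence the map $n\mapsto n-m$ sends $N[[\nu]]$ onto $\N$.

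(4) The one-form $D_2\varphi-\varphi D_1$ takes values in derivations along $\varphi$ and is $O(\nu)$. By (2) the first condition in (\ref{E:lift}) holds for some $\theta\in\Omega^1(\W_2)$. Then $D_2^\theta$ preserves the commutant $\N$. Squaring the connections, we see that $\rho_2^\theta-\varphi(\rho_1)$ commutes with the image of $\varphi$. It has no pole in $\nu$ because $R_2=f(R_1)$.
\end{proof}

Let $\gamma$ be a family on $\F$. Let $I\subset\m$ be an ideal which is locally generated by a part of a system of fiber coordinates, and let $\Delta\subset\hat V$ be the corresponding formal submanifold. We call $\Delta$ a {\it Poisson transversal} if the bracket at the origin induces a nondegenerate form $\omega$ on the bundle $S^\ast=I/\m I$. A linear connection preserving $\omega$ then defines a family $\gamma_S=(\omega,\nabla_S,R_S)$ on $\F_S$, where $R_S$ is the quadratic Hamiltonian of the curvature. The next statement is Weinstein's splitting theorem \cite{We} for families.

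\begin{lemma}\label{L:split}
The pullback of $L_\gamma$ to a Poisson transversal $\Delta$ defines a family $\gamma_\Delta$ on $\F/I$, and $\gamma^h\cong\gamma_\Delta\times\gamma_S$ for some $h\in\Omega^1(I)$.

If $f:\gamma\to\gamma'$ is a morphism, then $f(I)$ generates the ideal of a Poisson transversal $\Delta'$. There is an isomorphism $(\gamma')^{f(h)}\cong\gamma'_{\Delta'}\times\gamma_S$ under which $f$ becomes $f_\Delta\otimes 1$, where $f_\Delta$ is induced by $f$.
\end{lemma}
\begin{proof}
We first find a splitting $j:S^\ast\to I$ such that $\{j(s),j(s')\}=\omega(s,s')$. Let $s_a$ be the images of a local frame under some splitting, and suppose that $\{s_a,s_b\}=\omega_{ab}+c_{ab}$ with $c_{ab}\in\m^k$, $k\geq 1$. Complete the $s_a$ to coordinates by functions whose brackets with them vanish at the origin. By the Jacobi identity, the part of $c$ of degree $k$ is a closed two-form in the variables $s_a$, the indices being moved by $\omega$. The radial homotopy gives a primitive with coefficients in $I\cap\m^{k+1}$. Correcting the $s_a$ by it moves the error to $\m^{k+1}$. The equation for the correction is linear, so local corrections can be patched. In the limit we get $j$.

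The vector fields $\{s_a,\cdot\}$ now commute. Taylor's formula along them gives an isomorphism of Poisson algebras $\F=\F^c\hot\F_S$, where $\F^c\cong\F/I$ is the commutant of the $s_a$.

The homomorphism $j:\F_S\to\F$ is free, and $\nabla j-j\nabla_S$ takes values in the cocycles of $K^1$. Thus it equals $-\{h,j(\cdot)\}$ for some $h$. Subtracting an $\F^c$-valued form, we may assume that $h\in\Omega^1(I)$. The connection of $\gamma^h$ restricts to $\nabla_S$ on $\F_S$, and so it preserves $\F^c$. The two-form of $\gamma^h$ differs from $R_S$ by an $\F^c$-valued form. Hence $\gamma^h=\gamma^c\times\gamma_S$ for a family $\gamma^c$ on $\F^c$.

The pullback of $dh$ to $\Delta$ is zero. Also, $\nabla_S$ is tangent to the zero section and $R_S$ vanishes on it. Therefore the pullback of $L_\gamma$ to $\Delta$ is $L_{\gamma^c}$. For the second assertion, repeat the argument with $f\circ j$ and $f(h)$ in place of $j$ and $h$.
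\end{proof}

\begin{proposition}\label{P:restr}
In the setting of Lemma \ref{L:split}, if $(f,N)$ has a lift, then $(f_\Delta,N|_{\Delta'})$ has a lift.
\end{proposition}
\begin{proof}
Let $(\psi,\theta_0,\N_0)$ be a lift of $(f,N)$. Since $N$ Poisson commutes with the image of $f$, it lies in the first factor of the splitting of $\F'$. Set $W=\W(\gamma_S)$. By Lemmas \ref{L:split}, \ref{L:iso}, and \ref{L:prod}, the two splittings extend to isomorphisms
\[
   \Phi:\W(\gamma_\Delta)\hot W\to\W(\gamma)^{\theta_1}, \qquad
   \Phi':\W(\gamma'_{\Delta'})\hot W\to\W(\gamma')^{\theta_2},
\]
where $\theta_1=\nu^{-1}h+O(1)$ and $\theta_2=\nu^{-1}f(h)+O(1)$.

The conditions (\ref{E:lift}) remain true if we modify $\W(\gamma)$ by $\theta_1$ and add $\psi(\theta_1)$ to $\theta_0$. In the form $\theta_0+\psi(\theta_1)-\theta_2$ the poles cancel. Therefore
\[
   \varphi=(\Phi')^{-1}\psi\Phi, \quad
   \theta=(\Phi')^{-1}(\theta_0+\psi(\theta_1)-\theta_2), \quad
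   \N=(\Phi')^{-1}\N_0
\]
is a lift of $(f_\Delta\otimes 1,N|_{\Delta'})$.

The restriction of $\varphi$ to $W$ and the inclusion of $W$ deform the same free homomorphism. By Lemma \ref{L:free}(1) we may conjugate the lift so that $\varphi$ is the identity on $W$. The fibers of $W$ are formal Weyl algebras, so the commutant of $W$ in the target is $\W(\gamma'_{\Delta'})$. This commutant contains $\varphi(\W(\gamma_\Delta))$ and $\N$. The first condition in (\ref{E:lift}), applied to $W$, shows that it contains the values of $\theta$. The two-form of $W$ cancels in the third condition. We have obtained a lift of $(f_\Delta,N|_{\Delta'})$.
\end{proof}

\section{Generalized K\"ahler manifolds}\label{S:gk}

A generalized K\"ahler structure on a connected manifold $M$ is a Riemannian metric $g$ with two orthogonal complex structures $I_\pm$ whose Hermitian forms satisfy
\[
   d^c_+\omega_+=-d^c_-\omega_-=:H, \qquad dH=0.
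\]
The complexification of $TM\oplus T^\ast M$ is the direct sum of the four isotropic subbundles
\[
   \ell_\pm=\{v\pm\tfrac{i}{2}g(v) \mid v\in T^{0,1}_\pm\}, \qquad
   \ell'_\pm=\{v\pm\tfrac{i}{2}g(v) \mid v\in T^{1,0}_\pm\}.
\]
Gualtieri \cite{Gu1} proved that these subbundles and the sums
\[
   L=\ell_+\oplus\ell'_-, \qquad L'=\ell'_+\oplus\ell_-, \qquad L''=\ell_+\oplus\ell_-
\]
are involutive for the Courant bracket twisted by a fixed constant multiple of $H$. We have rescaled his covectors by $i/2$.

A covector $\xi=\frac{i}{2}g(w)$ is half the difference of $w+\frac{i}{2}g(w)$ and $w-\frac{i}{2}g(w)$. Its projection to $L$ along $L'$ therefore has the vector part
\[
   \tfrac12\left(w^{0,1}_+-w^{1,0}_-\right)=\tfrac{i}{4}(I_++I_-)w=\pi(\xi).
\]
Thus $L-L'$ is the graph of the tensor (\ref{E:pi}). Our convention for the bracket is $\{f,\cdot\}=\pi(df)$.

In the rest of this section, types without a subscript refer to $I_+$. A gauge transformation by a multiple of $\omega_+$ takes $\ell_+$ to $T^{0,1}$. By involutivity, the new twist is a closed form of type $(3,0)+(2,1)$. Such a form is locally the differential of a $(2,0)$-form. Hence there are an open cover $\{U_i\}$ and two-forms $b_i$ which remove the twist and satisfy $e^{b_i}\ell_+=T^{0,1}$. The differences $b_i-b_j$ are closed holomorphic forms. We have
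\[
   e^{b_i}L=T^{0,1}\oplus A_i, \qquad e^{b_i}L''=T^{0,1}\oplus B_i,
\]
where $A_i$ and $B_i$ are holomorphic Dirac structures and $A_i\cap B_i=0$. The difference $A_i-B_i$ is the graph of a global holomorphic Poisson tensor~$\sigma$. Since $L'\cap\ell_+^\perp=\ell_-$, we have the following property.

\begin{itemize}
\item[$(\ast)$] The elements $v+\xi\in e^{b_i}L'$ with $\xi$ of type $(1,0)$ form a subbundle. The map $v+\xi\mapsto v^{1,0}+\xi$ is an isomorphism of it onto $B_i$, and the map $v+\xi\mapsto v$ is an isomorphism of it onto $T^{0,1}_-$.
\end{itemize}

For a holomorphic function $a$ write $da=(w+\xi)-(w+\xi')$, where $w+\xi\in A_i$ and $w+\xi'\in B_i$. Let $v+\xi'$ correspond to $w+\xi'$ by $(\ast)$. Then $v+\xi\in e^{b_i}L$, so $\pi(da)=v$. It follows that $\Oc_+$ is a Poisson subalgebra with the bracket $\sigma$, and that $\{\Oc_+,\Oc_-\}=0$.

Let $\J$ be the bundle of infinite jets of smooth functions on $M$, and let $\J_\pm\subset\J$ be the bundles of jets of holomorphic functions. Choose identifications of $\J$ and $\J_+$ with $\F_V$ for $V=TM\otimes\C$ and $V=T^{1,0}$, respectively. The tensors $\pi$ and $\sigma$ define families $\gamma_\pi$ and $\gamma_\sigma$ on these bundles. Denote their formal total spaces by $\hat M$ and $\hat X$, and the projection by $p:\hat M\to\hat X$. The inclusion $p^\ast:\J_+\to\J$ is a morphism of families.

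\begin{proposition}\label{P:stable}
There is a surjective submersion $P\to M$ whose fibers are connected and have zero first de Rham cohomology, and such that the pullback of $(p^\ast,\J_-)$ to $P$ has a lift.
\end{proposition}
\begin{proof}
{\it Step 1. Global Dirac structures.} The space $\hat M$ is the formal neighborhood of the diagonal in $M\times M$. The functions on $\hat X$ are those functions on $\hat M$ which are holomorphic in the second variable. For a Dirac structure $A$ on the second factor, denote by $TM\oplus A$ its product with the Dirac structure $TM$ on the first factor.

Take a partition of unity $\{\tau_k\}$ on the first factor and set $c_i=\sum_k\tau_k(b_k-b_i)$, where $b_k-b_i$ is placed on the second factor. These are two-forms on $\hat X|_{U_i}$, and $c_i-c_j=b_j-b_i$. The forms $dc_i$ glue to a closed form. By the radial homotopy, we can add one global form to all the $c_i$ so that $dc_i$ becomes the pullback of a form $\chi$ on the base. The formulas
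\[
   \mathbf A=e^{c_i}(TM\oplus A_i), \quad
   \mathbf B=e^{c_i}(TM\oplus B_i), \quad
   \mathbf L'=e^{p^\ast c_i}(TM\oplus e^{b_i}L')
\]
define global $\chi$-twisted Dirac structures on $\hat X$, $\hat X$, and $\hat M$. They satisfy
\begin{equation}\label{E:diff}
   \mathbf A-\mathbf B=L_{\gamma_\sigma}, \qquad p^!\mathbf A-\mathbf L'=L_{\gamma_\pi}.
\end{equation}

{\it Step 2. The space of gauges.} The restriction of $\mathbf A$ to the fiber over $x$, taken at the origin, is a linear Dirac structure. It is given by a subspace $V_{1,x}\subset T^{1,0}_x$ and a two-form $\varpi_1$ on this subspace. Similarly, $\mathbf B$ gives $V_{2,x}$ and $\varpi_2$. The parity of $\dim V_{j,x}$ does not depend on $x$.

Let $G=\C P^1\times\C P^1$, and let $\lambda_j$ be the pullback of $\Oc(1)$ from the $j$-th factor. Set $E_j=\lambda_j$ if $\dim V_{j,x}$ is odd and $E_j=\lambda_j\oplus\C$ if it is even. Consider the bundle $E=T^{1,0}\oplus E_1\oplus E_2$ on $M\times G$. Define $P$ as the set of those $\beta\in\Lambda^2E^\ast$ for which $\varpi_j+\beta$ is nondegenerate on $V_{j,x}\oplus E_j$ for $j=1,2$. This condition says that two linear Dirac structures, which depend smoothly on the point, are graphs of bivectors. Hence $P$ is open.

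The fiber $P_x$ is the complement of two divisors in the total space $\mathcal T$ of a holomorphic vector bundle on $G$. Over each point of $G$, the $j$-th divisor is given by the Pfaffian of a generic skew-symmetric matrix of positive size, so it is irreducible. This Pfaffian is a section of $\lambda_j^{-1}$. Thus the classes of the two divisors are independent in $H^2(\mathcal T)=H^2(G)$. The exact sequence
\[
   0=H^1(\mathcal T)\to H^1(P_x)\to\C^2\to H^2(\mathcal T)
\]
shows that $H^1(P_x)=0$. The complement of a divisor in $\mathcal T$ is nonempty and connected.

{\it Step 3. A free morphism.} From now on all bundles are pulled back to $P$ and all products are taken over $P$. Set
\[
   Z_j=\hat X\times\hat E_j, \qquad Y=\hat M\times\hat E_2, \qquad q=p\times 1:Y\to Z_2 .
\]
Choose a one-form on $\hat E=\hat X\times\hat E_1\times\hat E_2$ whose restriction to the fiber over each $\beta\in P$ is a primitive of the constant form $\beta$. Let $\tilde\beta$ be its differential. Pull $\mathbf A$, $\mathbf B$, and $\mathbf L'$ back to $Z_1$, $Z_2$, and $Y$, and apply the gauge transformations by $\tilde\beta|_{Z_1}$, $\tilde\beta|_{Z_2}$, and $q^\ast(\tilde\beta|_{Z_2})$. Denote the resulting $\chi$-twisted Dirac structures by $L_1$, $L_2$, and $L_Y$.

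Locally $L_1=e^b(TP\oplus T\hat E_1\oplus A_i)$ for a two-form $b$, where $T\hat E_1$ denotes the directions along the fibers of $E_1$. An element with a vertical vector part is $e^b(w+\xi)$ with $w+\xi\in T\hat E_1\oplus A_i$. Suppose that, at a point of the zero section, its covector part lies in $T^\ast P$. Then $w$ is in the kernel of $\varpi_1+\beta$, so $w=0$, and then $\xi=0$. Thus $L_1$ defines a family $\gamma_1$. In the same way $L_2$ defines a family $\gamma_2$.

Property $(\ast)$ is preserved by the product with $TP\oplus T\hat E_2$ and by gauge transformations pulled back from $Z_2$. Hence the elements of $L_Y$ of the form $v+q^\ast\xi$ correspond bijectively to the elements $q_\ast v+\xi$ of $L_2$. They also correspond bijectively to the vectors $v\in TP\oplus T\hat E_2\oplus T^{0,1}_-$.

If such an element has vertical $v$ and $\xi\in T^\ast P$, its image in $L_2$ is zero, and so the element is zero. Thus $L_Y$ defines a family $\gamma_Y$. The generators (\ref{E:gen}) of $L_2$ correspond to elements
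\[
   v+dq^\ast a-q^\ast\nabla a \quad\mbox{and}\quad v'+q^\ast\iota_uR_2
\]
of $L_Y$, where $v$ is vertical and $v'$ projects to $u$. By transversality, these are the generators (\ref{E:gen}) of $L_Y$ for $q^\ast a$ and $u$. It follows that $q^\ast:\gamma_2\to\gamma_Y$ is a morphism. It also follows that the Hamiltonian vector fields of the fiber coordinates of $Z_2$ form a basis of $T\hat E_2\oplus T^{0,1}_-$. So $q^\ast$ is free, and the commutant of its image is $\J_-$.

The same holds for the opposite families. By Lemmas \ref{L:free}(4) and \ref{L:prod}, the pair $(f,\J_-)$ has a lift, where
\[
   f=1\otimes q^\ast:\ \gamma_1\times\bar\gamma_2\to\gamma_1\times\bar\gamma_Y .
\]

{\it Step 4. The transversal.} Let $\Delta\cong\hat X$ be the diagonal of $\hat X\times\hat X\subset Z_1\times Z_2$. Its preimage $\Delta'\cong\hat M$ in $Z_1\times Y$ is the graph of $p$. When the Dirac structures (\ref{E:prod}) are pulled back to $\Delta$ and $\Delta'$, the two copies of $\tilde\beta$ cancel. By (\ref{E:diff}) the pullbacks are $L_{\gamma_\sigma}$ and $L_{\gamma_\pi}$.

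It remains to check that $\Delta$ is a Poisson transversal. At the origin of a fiber, let $(\xi_1,\xi_2)$ be a covector conormal to $\Delta$ whose image $v$ under the Poisson tensor is tangent to $\Delta$. Then $v+0$ belongs to the graph of $\sigma$, so $v=0$. Hence $\xi_j$ annihilates $E_j$, $\xi_1\in A_i$, and $\xi_2\in B_i$. Conormality gives $\xi_1=-\xi_2$, and $A_i\cap B_i=0$ gives $\xi_1=\xi_2=0$.

Since $f_\Delta=p^\ast$, Proposition \ref{P:restr} completes the proof.
\end{proof}

\section{Commuting subalgebras}\label{S:main}

Write $\W=\W(\gamma_\pi)$, with the connection $D$ and the two-form $\rho$. It is shown in \cite{CFT} that $\rho^{\theta_0}=0$ for some $\theta_0\in\Omega^1(\W)$, and that the flat sections of $\Df=D^{\theta_0}$ are identified by differential operators with $C^\infty_M[[\nu]]$. The resulting product $\star$ is the Kontsevich star product of $\pi$. We fix it and denote the sheaf of flat sections by $\Cc$.

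A {\it DQ-algebroid} on a complex manifold is a stack of $\C[[\nu]]$-linear categories with the following properties \cite{Ko2}, \cite{KaS}. Objects exist locally, any two objects are locally isomorphic, and the sheaf of endomorphisms of an object is locally $\Oc[[\nu]]$ with a holomorphic star product.

\begin{theorem}\label{T:main}
Let $M$ be a generalized K\"ahler manifold. There are DQ-algebroids $\A_\pm$ on $(M,I_\pm)$ and a $\C[[\nu]]$-linear functor $\M$ from $\A_+\otimes\A_-$ to the stack of locally free right $\Cc$-modules of rank one with the following property. For local objects $\alpha_\pm$ and a generator of $\M(\alpha_+,\alpha_-)$, the induced homomorphisms
\[
   \mathrm{End}(\alpha_\pm)\cong\Oc_\pm[[\nu]]\to\Cc
\]
are locally formal differential operators equal to the inclusions modulo~$\nu$.

In particular, near every point $\Cc$ contains two commuting sheaves of subalgebras which quantize $\Oc_+$ and $\Oc_-$. If $H^2(M,\Oc_+)=H^2(M,\Oc_-)=0$, such subsheaves exist on all of $M$.
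\end{theorem}

{\it Example.} The last assertion applies to every generalized K\"ahler structure on $S^3\times S^1$, because every complex structure on this manifold is that of a Hopf surface and has $h^{0,2}=0$. Here $\pi$ cannot be nondegenerate everywhere.

We need two lemmas. The first one removes the choice of a gauge.

\begin{lemma}\label{L:desc}
The pair $(p^\ast,\J_-)$ has a lift over $M$.
\end{lemma}
\begin{proof}
Let $(\varphi,\theta,\N)$ be a lift over the manifold $P$ of Proposition \ref{P:stable}. Denote by $d_v$ the differential along the fibers of $P\to M$ and by $\theta_v$ the restriction of $\theta$ to these fibers. Both quantized families are pulled back from $M$. So their connections restrict to $d_v$, and their two-forms vanish on vectors tangent to the fibers. The third condition in (\ref{E:lift}) shows that $d_v\theta_v+\theta_v\star\theta_v$ takes values in $\N$.

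Suppose that $\theta_v=\nu^k\tau+O(\nu^{k+1})$, $k\geq 0$. Since $\theta_v\star\theta_v=O(\nu^{2k+1})$, the form $\tau$ is $d_v$-closed modulo $\J_-$. The fibers have no first cohomology, hence
\[
   \tau=d_vm+n,
\]
where $m$ is a section of $\m$ and $n$ takes values in $\J_-$. To get a smooth $m$, normalize the fiberwise primitives along local sections of $P\to M$ and patch them by a partition of unity on $M$. Conjugate the lift by $\exp_\star(\nu^km)$. Then subtract from $\theta$ an $\N$-valued form of order $\nu^k$ whose restriction to the fibers is $\nu^kn+O(\nu^{k+1})$. Now $\theta_v=O(\nu^{k+1})$. These modifications converge to a lift with $\theta_v=0$.

The first condition in (\ref{E:lift}) now gives $d_v\varphi=0$. Let $C\subset\J$ be the ideal generated by the $I_-$-antiholomorphic jets in $\m$, so that $\J=\J_-\oplus C$. The bundle $\N$ is the graph of a map $\J_-[[\nu]]\to\nu C[[\nu]]$. By the second condition, $d_v$ annihilates this map. The fibers are connected, so $\varphi$ and $\N$ are pulled back from $M$.

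Finally, contract the third condition with a vector tangent to a fiber. It shows that $\theta$ is constant along the fibers modulo $\N$. Replace $\theta$ with its second component in the decomposition $\W=\N\oplus C[[\nu]]$. Then $\theta$ is also pulled back from $M$.
\end{proof}

Let $z^k$ be holomorphic coordinates for some complex structure on an open set $U\subset M$. Let $Z^k=z^k+O(\nu)$ and $\tilde Z^k=\bar z^k+O(\nu)$ be elements of $\Cc(U)$. We denote by $Z^\alpha$ and $\tilde Z^\beta$ their symmetrized star monomials.

\begin{lemma}\label{L:order}
There is a formal differential operator $T=1+O(\nu)$ on $U$ such that $T(z^\alpha\bar z^\beta)=Z^\alpha\star\tilde Z^\beta$. It satisfies $T(ab)=T(a)\star T(b)$ for holomorphic $a$ and antiholomorphic $b$.

If the $Z^k$ are sections of a deformation $\N$ of the bundle of holomorphic jets, then $T$ maps $\Oc[[\nu]]$ onto the sheaf of flat sections of $\W$ that lie in $\N$. The induced product on $\Oc[[\nu]]$ is a holomorphic star product. The same holds for $\tilde Z^k$ and antiholomorphic functions.
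\end{lemma}
\begin{proof}
Define a section $Tf$ of $\W$ by
\[
   (Tf)_x=\sum_{\alpha,\beta}\frac{\p^\alpha\bar\p^\beta f(x)}{\alpha!\,\beta!}\,
   (Z_x-z(x))^\alpha\star(\tilde Z_x-\bar z(x))^\beta .
\]
The factors lie in $\m+\nu\W$, so each coefficient of the series is a finite sum. Since $\Df(Z_x-z(x))=-dz$ and $\Df(\tilde Z_x-\bar z(x))=-d\bar z$, the terms of $\Df(Tf)$ cancel in pairs. Thus $Tf\in\Cc$, and the first two assertions follow from the formula.

The fibers of $\N$ are closed subalgebras, so $Ta$ lies in $\N$ for holomorphic $a$. The leading coefficient of a flat section that lies in $\N$ is the jet of a holomorphic function. Induction on the order in $\nu$ gives surjectivity. The product $T^{-1}(Ta\star Ta')$ is bidifferential and preserves holomorphic functions. Applying it to monomials, we see that its coefficients are holomorphic.
\end{proof}

We can now prove Theorem \ref{T:main}.

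\begin{proof}
Let $(\varphi,\theta,\N_-)$ be the lift from Lemma \ref{L:desc}. The image $\N_+$ of $\varphi$ is a deformation of $\J_+$ which commutes with $\N_-$. Set $\vartheta=\theta-\theta_0$ and $D'=D^\theta=\Df+[\vartheta,\cdot]$. The connection $D'$ preserves $\N_\pm$. By (\ref{E:lift}) and (\ref{E:curv}),
\begin{equation}\label{E:cpm}
   \Df\vartheta+\vartheta\star\vartheta=\rho^\theta=c_++c_-, \qquad
   c_\pm\in\Omega^2(\N_\pm), \qquad D'c_\pm=0,
\end{equation}
where $c_+$ is the image of the two-form of $\W(\gamma_\sigma)$.

For an open set $U$ we define a category $\A_\pm(U)$. Its objects are the forms $\alpha\in\Omega^1(U,\N_\pm)$ such that
\begin{equation}\label{E:obj}
   c_\pm+D'\alpha+\alpha\star\alpha=0 .
\end{equation}
The morphisms from $\alpha$ to $\alpha'$ are the sections $a$ of $\N_\pm$ such that
\begin{equation}\label{E:mor}
   D'a+\alpha'\star a-a\star\alpha=0,
\end{equation}
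and composition is the star product.

The complex $(\Omega^\bullet(\J_\pm),\nabla)$ is a fine resolution of $\Oc_\pm$, by the formal Poincar\'e lemma and the Dolbeault lemma. If the left-hand side of (\ref{E:obj}) is $\nu^k\kappa+O(\nu^{k+1})$, then $\nabla\kappa=0$ by the Bianchi identity. If $\kappa$ is exact, it can be removed by a correction of $\alpha$ of order $\nu^k$. Hence objects exist on every $U$ with $H^2(U,\Oc_\pm)=0$.

The left-hand side of (\ref{E:mor}) is a flat connection on $\N_\pm$. Modulo $\nu$ it is the sum of $\nabla$ and a closed one-form. On a Stein set this form equals $\nabla m$ for some $m$. The solutions modulo $\nu$ are then the jets of holomorphic functions multiplied by $e^{-m}$. Since $H^1(U,\Oc_\pm)=0$, each of them extends to a solution of (\ref{E:mor}). Thus any two objects are locally isomorphic. Taking $\alpha'=\alpha$, we see that every holomorphic function locally extends to an endomorphism of $\alpha$.

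Given objects $\alpha_\pm$ on $U$, set $\eta=\vartheta+\alpha_++\alpha_-$. As $\N_+$ and $\N_-$ commute, (\ref{E:cpm}) and (\ref{E:obj}) give $\Df\eta+\eta\star\eta=0$. Let $\M(\alpha_+,\alpha_-)$ be the sheaf of sections $w$ of $\W$ such that
\[
   \Df w+\eta\star w=0 .
\]
This is a right $\Cc$-module. A pair of morphisms $a_\pm$ acts by left multiplication by $a_+\star a_-$, so $\M$ is a functor.

The complex $\Omega^\bullet(U,\J)$ is exact in positive degrees for every $U$. The argument used for (\ref{E:mor}) therefore gives an invertible solution $w$ on $U$. It generates $\M(\alpha_+,\alpha_-)$ freely, and every generator is invertible. The induced homomorphisms are $a\mapsto w^{-1}\star a\star w$. They identify $\mathrm{End}(\alpha_\pm)$ with the flat sections that lie in $w^{-1}\star\N_\pm\star w$, which is a deformation of $\J_\pm$. Locally these sections include extensions of holomorphic coordinates, so Lemma \ref{L:order} applies.

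Hence the stacks associated with $\A_\pm$ are DQ-algebroids, and $\M$ has the required property. If both groups $H^2(M,\Oc_\pm)$ vanish, we can take $U=M$.
\end{proof}

Where $\pi$ is nondegenerate, the two subalgebras are the commutants of each other. Indeed, there $\Oc_+$ and $\Oc_-$ are mutual Poisson commutants, and the claim follows by induction on the order in $\nu$.

\section{Separation of variables}\label{S:sep}

The bidifferential operators of a holomorphic star product act on smooth functions through the derivatives $\p/\p z^k$. The same applies to antiholomorphic star products and $\p/\p\bar z^k$.

\begin{definition}
A star product $\circ$ on a complex manifold separates variables if there are a holomorphic star product $\ast$ and an antiholomorphic star product $\ast'$ such that
\[
   a\circ f=a\ast f \quad\mbox{and}\quad f\circ b=f\ast'b
\]
for all local functions $f$, holomorphic $a$, and antiholomorphic $b$.
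\end{definition}

If $\ast$ and $\ast'$ are the pointwise products, this is (\ref{E:sep}).

An operator $\sum\nu^rA_r$ is {\it natural} if the order of $A_r$ is at most $r$. A star product is natural if its left and right multiplication operators are natural. An operator $\exp\sum_{r\geq 1}\nu^rY_r$ is {\it oscillatory} if the order of $Y_r$ is at most $r+1$. An oscillatory distribution is the composition of such an operator with evaluation at a point. Conjugation by an oscillatory operator preserves natural operators, because $\nu^{-1}[A,B]$ is natural for natural $A$ and $B$.

\begin{theorem}\label{T:sep}
Near every point of a generalized K\"ahler manifold, the Kontsevich star product of $\pi$ is equivalent to a natural star product $\circ$ which separates variables with respect to $I_+$. The distributions $f\otimes f'\mapsto(f\circ f')(x)$ are oscillatory. At the points where $\sigma$ is nondegenerate they are formal oscillatory integrals.
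\end{theorem}

{\it Example.} If $g$ and $I_\pm$ have constant coefficients and $\{f,f'\}=\pi^{ab}\p_af\,\p_bf'$, the product $\circ$ can be given by the operator
\[
   \exp\nu\left(\tfrac12\pi^{kl}\p_k\otimes\p_l+\pi^{\bar lk}\p_{\bar l}\otimes\p_k
   +\tfrac12\pi^{\bar k\bar l}\p_{\bar k}\otimes\p_{\bar l}\right).
\]
In the K\"ahler case only the middle term is present.

\begin{proof}
The structure $(g,-I_+,-I_-)$ is generalized K\"ahler and has the Poisson tensor $-\pi$. After the substitution $\nu\mapsto-\nu$, the sheaf $\Cc$ is its Kontsevich quantization. Apply the proof of Theorem \ref{T:main} to both structures. Near a given point we get elements $Z^k$ and $\tilde Z^k$ of $\Cc$ which lie in deformations of the bundles of holomorphic and antiholomorphic jets for $I_+$. Let $T$ be the operator from Lemma \ref{L:order} and set
\[
   f\circ f'=T^{-1}(Tf\star Tf').
\]
By that lemma, $\circ$ restricts to a holomorphic star product $\ast$ and to an antiholomorphic star product $\ast'$, and $a\circ b=ab$. For holomorphic $a,a'$ and antiholomorphic $b$ we get
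\[
   a\circ(a'b)=(a\circ a')\circ b=(a\ast a')b=a\ast(a'b).
\]
A differential operator is determined by its values on the functions $a'b$. Hence $a\circ f=a\ast f$ for all $f$. Similarly, $f\circ b=f\ast'b$.

The product $\circ$ does not change if $\star$ is replaced with an equivalent product and $Z^k,\tilde Z^k$ with their images. On a coordinate ball every star product is equivalent to Kontsevich's explicit product for a formal Poisson structure \cite{Ko1}. That product is natural, because a vertex of a graph sends at most one edge to each argument. So we may assume that $\star$ is natural, and it suffices to prove that $T$ is oscillatory.

Write $x=(z,\bar z)$, $\zeta=(\xi,\eta)$, and
\[
   e^{-\zeta\cdot x}\,T(e^{\zeta\cdot x})=\exp\sum_{r\geq 1}\nu^rG_r(x,\zeta),
\]
where the $G_r$ are polynomials in $\zeta$. We have
\[
   T(e^{\zeta\cdot x/\nu})=\exp_\star(\xi\cdot Z/\nu)\star\exp_\star(\eta\cdot\tilde Z/\nu).
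\]
Consider the series in $\nu^{-1}C^\infty(U)[[\nu,\zeta]]$ that vanish at $\zeta=0$. By \cite[Lemma 4.2]{Ka2}, for a natural product their star exponentials form a group which coincides with the set of their ordinary exponentials. Hence $\deg G_r\leq r+1$ for all $r$. By \cite[Proposition 3.1]{Ka2}, the logarithm of the symbol of any oscillatory operator satisfies the same bounds.

Let $\log T=\sum_{r\geq 1}\nu^rY_r$, and suppose that $Y_r$ has order at most $r+1$ for $r<k$. The operator $T_k=\exp\sum_{r<k}\nu^rY_r$ is oscillatory, and $T=T_k+\nu^kY_k+O(\nu^{k+1})$. The symbol of $Y_k$ is thus the difference of the polynomials $G_k$ for $T$ and for $T_k$. So $Y_k$ has order at most $k+1$. By induction, $T$ is oscillatory and $\circ$ is natural.

By \cite[Theorem 4.1]{Ka2}, the distributions of a natural star product are oscillatory. By \cite[Theorem 7.1]{Ka2}, such a distribution is a formal oscillatory integral if it is nondegenerate, which here means that the matrix of the first cochain $C_1$ of $\circ$ is invertible. We have $C_1(z^k,\bar z^l)=0$, so this matrix is block triangular. Since the monomials are symmetrized, its diagonal blocks are $\sigma/2$ and $\bar\sigma/2$. This proves the last assertion.
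\end{proof}

\begin{corollary}\label{C:iff}
Let a symplectic form $F$ tame a complex structure $I$. Then $F$ admits star products which separate variables near every point if and only if there is a generalized K\"ahler structure with $I_+=I$ and $\pi=\pm F^{-1}$.
\end{corollary}
\begin{proof}
Define $I_-$ by $F(I_-u,v)=-F(u,Iv)$. Such a generalized K\"ahler structure exists exactly when $I_-$ is integrable \cite{Gu2}, \cite{BGZ}. The bundle $T^{0,1}_-$ is the $F$-orthogonal of $T^{0,1}$, so it is spanned by the Hamiltonian vector fields of holomorphic coordinates. If a star product separates variables, the holomorphic functions are closed under the Poisson bracket, and $T^{0,1}_-$ is involutive. The converse is Theorem \ref{T:sep}.
\end{proof}

Theorems \ref{T:main} and \ref{T:sep} do not use the positivity of $g$, so they hold in any signature. Replacing $I_-$ with $-I_-$ gives the same results for the second real Poisson tensor $\frac12(I_+-I_-)g^{-1}$.

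The construction is not symmetric in the two complex structures. The algebroid $\A_+$ is built from $\W(\gamma_\sigma)$, so it is the quantization of $\sigma$ given by the formality theorem. The algebroid $\A_-$ arises from a commutant, and we have not determined the formal Poisson structure that classifies it.

\end{document}
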